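# The exact light cone of the Toda lattice and the Toda hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Islambekov, Sims and Teschl proved a Lieb–Robinson bound for the Toda lattice with bounded initial data, with velocity about $33.2\,\|L\|$, where $L$ is the Lax operator. We show that half the diameter of the spectrum of $L$ is a valid velocity, and we find the optimal time exponent for every spatial decay rate. More generally, for every flow of the Toda hierarchy and every compact set $E\subset\mathbb R$, we determine the exact light cone of the class of data with spectrum in $E$. For a soliton, the Lieb–Robinson velocity equals the speed of the soliton. In the physical variables, the response grows at most linearly in time for the Toda lattice and at most polynomially for the hierarchy.

## 1. Introduction and results

### 1.1 Setting

As in [IST], the phase space consists of all bounded real sequences $(a_n,b_n)_{n\in\mathbb Z}$. The value $a_n=0$ is allowed, so finite lattices are included. We identify a state with the Jacobi operator
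$$(Lu)_n=a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n .$$
For a real polynomial $f$, the corresponding flow of the Toda hierarchy is
$$\dot L=[P,L],\qquad P=f(L)_+-f(L)_-,$$
where $\pm$ denote the strictly upper and lower triangular parts. The flow is global, isospectral, and smooth in the initial data [Te, Ch. 12]. The case $f(x)=x$ is the Toda lattice
$$\dot a_n=a_n(b_{n+1}-b_n),\qquad \dot b_n=2(a_n^2-a_{n-1}^2).$$
In terms of positions and momenta, $a_n=\frac12e^{-(q_{n+1}-q_n)/2}$ and $b_n=-p_n/2$.

Variables without a time argument are initial values. Put
$$D_{nm}(t)=\max\Big\{\Big|\frac{\partial y}{\partial z}\Big| : y\in\{a_n(t),b_n(t)\},\ z\in\{a_m,b_m\}\Big\}.$$
Throughout, $R>0$ is such that the spectra under consideration lie in an interval of length $2R$. Then $|a_n(t)|\le R$.

Define $\widetilde D_{nm}(t)\le D_{nm}(t)$ in the same way, with $\partial/\partial a_m$ replaced by $R^{-1}a_m\,\partial/\partial a_m$. Up to a constant factor, this is the derivative with respect to the spacing $q_{m+1}-q_m$. It is also the only form in which $\partial/\partial a_m$ enters the Poisson bracket.

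### 1.2 Previous results

The main estimate of Islambekov, Sims and Teschl [IST, Theorem 2.1] is
$$D_{nm}(t)\le \tfrac{8}{\sqrt{17}}\,e^{-\mu(|n-m|-v|t|)},\qquad v=(1+\sqrt{17})\,\|L\|\,(e^{\mu+1}+\mu^{-1}).$$
The best choice of $\mu$ gives $v\approx33.2\,\|L\|$. For $f(x)=x^k$, their explicit velocity is of order $k^23^k\|L\|^k$ [IST, Theorem 4.2 and Lemma 4.3]. Inside the cone these bounds grow exponentially in $t$.

Later work treats unbounded data. Aggarwal [Ag] proves locality estimates at thermal equilibrium, and [KXZ, Zh] establish well-posedness on larger phase spaces. To my knowledge, neither the optimal velocity nor a subexponential growth bound was known for general bounded data.

### 1.3 New results

**Theorem 1 (Toda lattice).** Let $f(x)=x$, let $\sigma(L)$ lie in an interval of length $2R$, and put $d=|n-m|-2$. For all $n,m\in\mathbb Z$, $t\in\mathbb R$ and $\mu\ge0$,
$$\widetilde D_{nm}(t)\le 64(1+R|t|)\,\exp\big(-\mu d+2R|t|\sinh\tfrac\mu2\big),\tag{1}$$
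$$D_{nm}(t)\le (1+4R|t|)\,\exp\big(-\mu d+2R|t|\max\{1,\sinh\tfrac\mu2\}\big).\tag{2}$$
If $d\ge R|t|$, then
$$D_{nm}(t)\le 4R|t|\,\exp\big(-\mu d+2R|t|\sinh\tfrac\mu2\big).\tag{3}$$
On this class of data, for each $\mu>0$, the coefficients of $|t|$ in the exponents of (1) and (2) cannot be lowered. For $\mu=0$, the linear growth in (1) cannot be improved.

Thus the velocity is $R$, and one can take $R=\frac12\operatorname{diam}\sigma(L)\le\|L\|$.

The next result uses the whole spectrum. Let $E\subset\mathbb R$ be compact with positive logarithmic capacity. Let $g_E$ be the Green function of $\widehat{\mathbb C}\setminus E$ with pole at $\infty$. Let $u_E$ be the bounded harmonic function on $\widehat{\mathbb C}\setminus E$ with boundary values $f$ quasi-everywhere (q.e.) on $E$. Define
$$V(z)=\frac{u_E(z)-\operatorname{Re}f(z)}{g_E(z)},\qquad v_+=\limsup_{z\to E}V(z),\qquad v_-=\liminf_{z\to E}V(z),$$
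where $z\notin E$ and $\operatorname{dist}(z,E)\to0$. If $E$ has capacity zero, put $v_\pm=0$.

**Theorem 2 (exact light cone).** Let $f$ be a real polynomial and let $E\subset\mathbb R$ be nonempty and compact. Then $-\infty<v_-\le0\le v_+<\infty$, and the following hold.

(a) If $w_-<v_-$ and $w_+>v_+$, there are $C,\mu>0$ such that, for every $L$ with $\sigma(L)\subset E$ and every $t\ge0$,
$$D_{nm}(t)\le Ce^{-\mu|n-m|}\qquad\text{whenever } n-m\ge w_+t\ \text{ or }\ n-m\le w_-t .$$

(b) If $0<w<v_+$, there are data $L_N$ with $\sigma(L_N)\subset E$ such that, at the times $t_N=(N-1)/w$,
$$\frac{\partial b_N(t_N)}{\partial b_0}\longrightarrow1\qquad(N\to\infty).$$
If $0<w<-v_-$, the same holds with $b_{-N}$ in place of $b_N$.

**Theorem 3 (polynomial growth).** Let $\deg f=r\ge1$ and let $I$ be an interval of length $2R$. There is $C=C(f,I)$ such that
$$\widetilde D_{nm}(t)\le C(1+|t|)^{r(2r+3)}$$
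for all $n,m,t$ and all $L$ with $\sigma(L)\subset I$.

I do not claim that this exponent is optimal.

**Corollary 4 (optimal Lieb–Robinson velocity).** Put $v_*=\max\{v_+,-v_-\}$. For every $v>v_*$ there are $C,\mu>0$ such that
$$\widetilde D_{nm}(t)\le Ce^{-\mu(|n-m|-v|t|)}\tag{4}$$
for all $n,m,t$ and all $L$ with $\sigma(L)\subset E$. No such bound holds with $0\le v<v_*$.

For a single Toda soliton of speed $\sinh\kappa/\kappa$, the infimum of the $v$ for which (4) holds is exactly $\sinh\kappa/\kappa$.

By the chain rule, exactly as in [IST], (4) gives the Poisson bracket bounds of [IST, Theorems 2.3 and 4.4] with any velocity $v>v_*$.

**Examples.** Let $E=[-R,R]$ and write $f(R\cos\theta)=\sum_jc_j\cos j\theta$. At $z=R\cosh(\kappa+i\theta)$ with $\kappa>0$, we have $g_E=\kappa$ and $u_E=\sum_j c_je^{-j\kappa}\cos j\theta$. Hence
$$V(z)=-\sum_jc_j\,\frac{\sinh j\kappa}{\kappa}\,\cos j\theta .\tag{5}$$
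So $[v_-,v_+]$ is the range of $-\sum_j jc_j\cos j\theta$. For $f(x)=x^k$ this gives $v_*=R^k\,\mathbb E|S_k|\le\sqrt k\,R^k$, where $S_k$ is a simple random walk after $k$ steps.

Adding a countable set to $E$ changes neither $g_E$ nor $u_E$. Suppose that $a_n\to\frac12$ and $b_n\to0$ as $|n|\to\infty$, at any rate. Let $[-\cosh\kappa_1,\cosh\kappa_2]$ be the convex hull of $E=\sigma(L)$. For the Toda lattice, (5) gives
$$v_+=\frac{\sinh\kappa_1}{\kappa_1},\qquad v_-=-\frac{\sinh\kappa_2}{\kappa_2},\tag{6}$$
with $\sinh 0/0=1$.

**Sources of the tools.** The triangular factorization of the flow is due to Symes [Sy], and the evolution of spectral weights to Moser [Mo]. We use exponential conjugation in the manner of Combes and Thomas [CT], and polynomial approximation for band matrices in the manner of Demko, Moss and Smith [DMS]. Total positivity of Jacobi matrices is classical [GK], and compound matrices are applied to the Toda flow in [Zh]. Equilibrium problems appear in the continuum limit of the Toda lattice [DM]. For finite-gap sets, $V$ is the ratio of Abelian integrals familiar from soliton velocities [KT].

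## 2. The linearized flow

We write $e_n$ for the standard basis vectors.

### 2.1 Factorization

Let $\dot U=PU$ with $U(0)=1$. Then $U$ is orthogonal and $L(t)=ULU^*$. Put $T=U(t)e^{-tf(L)}$. It satisfies $\dot T=(P-f(L(t)))T$, and this generator is lower triangular. So $T$ and $T^{-1}$ are lower triangular with positive diagonal. With $h=tf$ and $L'=L(t)$,
$$T^*T=e^{-2h(L)},\qquad L'=TLT^{-1}.\tag{7}$$
The formulas below use only (7) and triangularity. In Section 5 we apply them to other real analytic functions $h$.

Let $\delta$ denote differentiation with respect to $a_m$ or $b_m$, so that $\|\delta L\|=1$. The operator $Y=\delta T\,T^{-1}$ is lower triangular, and
$$Z:=Y+Y^*=(T^{-1})^*\,\delta\big(e^{-2h(L)}\big)\,T^{-1},\qquad \delta L'=[Y,L']+T\,\delta L\,T^{-1}.$$
Taking the entries $(n,n+1)$ and $(n,n)$ gives $a_n'=a_nT_{nn}/T_{n+1,n+1}$ and
$$\begin{aligned}\delta a_n'&=\tfrac12a_n'\,(Z_{nn}-Z_{n+1,n+1})+(T\,\delta L\,T^{-1})_{n,n+1},\\ \delta b_n'&=a_{n-1}'Z_{n,n-1}-a_n'Z_{n+1,n}+(T\,\delta L\,T^{-1})_{nn}.\end{aligned}\tag{8}$$
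The last term of the first line equals $\delta a_n\,T_{nn}/T_{n+1,n+1}$. The last term of the second line involves only $\delta a_{n-1},\delta b_n,\delta a_n$. Both vanish for $n\ge m+2$. Therefore
$$\max\{|\delta a_n'|,|\delta b_n'|\}\le 2R\sup_{j,k\ge n-1}|Z_{jk}|\qquad(n\ge m+2).\tag{9}$$
Let $\Pi$ be the projection onto the sites $\le m+1$. Then $\delta L=\Pi\,\delta L\,\Pi$.

The reflection $b_n\mapsto b_{-n}$, $a_n\mapsto a_{-n-1}$ preserves the spectrum and replaces $f$ by $-f$. If $n\le m-2$, the reflected perturbation lives on the sites $\le-m$, and only the entries $Z_{jk}$ with $j,k\ge-n-1$ are needed. So the estimates we derive from (9) in terms of $d=|n-m|-2$ also hold for $n\le m-2$, with $-f$ in place of $f$.

### 2.2 Reduction to polynomials

A *contour around* a compact set is the boundary of a finite union of disjoint rectangles or discs whose interiors cover the set. Let $\sigma(L)\subset E$, let $\Gamma$ be a contour around $E$, and let $h$ be holomorphic on and inside $\Gamma$. For a polynomial $\omega$ with no zeros on $\Gamma$, put
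$$\Theta(\omega,h)=\frac{\max_E|\omega e^h|}{\min_\Gamma|\omega e^h|}.$$
Clearly $\Theta(\omega_1\omega_2,h_1+h_2)\le\Theta(\omega_1,h_1)\,\Theta(\omega_2,h_2)$.

**Lemma 5.** If $j,k\ge m+1+\deg\omega$, then
$$|Z_{jk}|\le\frac{\operatorname{length}\Gamma}{2\pi\operatorname{dist}(\Gamma,E)^2}\,\Theta(\omega,h)^2 .$$
For $\omega=1$ this holds for all $j,k$.

*Proof.* The vector $y_k=T^{-1}e_k$ is real and supported in $[k,\infty)$. By (7), $\|e^{-h(L)}y_k\|=1$. Cauchy's formula gives
$$Z_{jk}=\frac1{2\pi i}\oint_\Gamma e^{-2h(z)}\big\langle y_j,(z-L)^{-1}\Pi\,\delta L\,\Pi(z-L)^{-1}y_k\big\rangle\,dz .$$
The operator $(z-L)^{-1}(\omega(z)-\omega(L))$ is a polynomial in $L$ of degree less than $\deg\omega$. Since $L$ is tridiagonal, this operator maps $y_k$ into $\ker\Pi$. Hence
$$\|\Pi(z-L)^{-1}y_k\|=\frac{\|\Pi(z-L)^{-1}\omega(L)y_k\|}{|\omega(z)|}\le\frac{\max_E|\omega e^h|}{|\omega(z)|\operatorname{dist}(z,E)} .$$
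By complex conjugation, the same bound holds for $\|\Pi(\bar z-L)^{-1}y_j\|$. Insert both bounds in the integral. ∎

### 2.3 Reduction to finite lattices

**Lemma 6.** Let $I$ be a compact interval. Suppose that $\widetilde D_{nm}(t)\le K(t)$ for all finite Jacobi matrices with positive off-diagonal entries and spectrum in $I$. Then the same bound holds for all $L$ with $\sigma(L)\subset I$.

*Proof.* Changing the signs of some $a_n$ commutes with the flow, so assume $a_n\ge0$. Finite matrices with some $a_n=0$ are covered by continuity, because the condition $\sigma(L)\subset I$ is convex.

Now compress $L$ to the sites $[-N,N]$. The spectrum stays in $I$. The resulting solutions are uniformly bounded and equicontinuous in $t$. Every coordinatewise subsequential limit is a bounded solution with initial value $L$. By uniqueness, they converge to $L(t)$ coordinatewise, locally uniformly in $t$.

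Each entry of the Jacobian is given by the Dyson series of the variational equation. This series has a summable majorant independent of $N$, and each term involves finitely many coordinates of the solution. So the entries converge. ∎

## 3. Proof of Theorem 1

The Toda equations are invariant under adding a constant to $b$, and under $(t,b)\mapsto(-t,-b)$. We may therefore assume $\|L\|\le R$ and $t>0$.

### 3.1 Proof of (2) and (3)

Put $W_u=U(t)e^{uL}$. Duhamel's formula gives
$$Z=-\int_{-t}^tW_u\,\delta L\,W_{-u}^*\,du .\tag{10}$$
In particular $\|Z\|\le2te^{2Rt}$. Also $\|T\,\delta L\,T^{-1}\|\le e^{2Rt}$. By (8), this proves (2) when $d<0$. From now on let $n\ge m+2$.

Let $Xe_n=ne_n$. We claim that for $u=t\tanh\gamma$ and all real $\kappa,\gamma$,
$$\|e^{\kappa X}W_ue^{-\kappa X}\|\le\exp\Big(Rt\,\frac{\sinh\max\{|\gamma|,|\kappa-\gamma|\}}{\cosh\gamma}\Big).\tag{11}$$

To prove this, put $\theta=\tanh\gamma$. The operator $W(s)=U(s)e^{\theta sL}$ solves $\dot W=(P(s)+\theta L(s))W$, and $W(t)=W_u$. Conjugating the Dyson series term by term shows that $e^{\kappa X}We^{-\kappa X}$ solves the same equation with the conjugated generator, which is bounded.

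Write $L(s)=B+A$, with $B$ diagonal and $A$ off-diagonal. The symmetric part of the conjugated generator is $\theta B+\phi A$, where
$$\phi=\theta\cosh\kappa-\sinh\kappa=\frac{\sinh(\gamma-\kappa)}{\cosh\gamma}.$$
The operators $B+A$ and $B-A$ are conjugate by $(-1)^X$, so both have norm at most $R$. Therefore
$$\|\theta B+\phi A\|\le\tfrac R2\big(|\theta+\phi|+|\theta-\phi|\big)=R\max\{|\theta|,|\phi|\}.$$
The usual energy estimate now gives (11).

We use different weights on the two factors in (10). By symmetry, take $u=t\tanh\gamma\ge0$. Given $\kappa\ge0$, apply (11) to $W_u$ with weight $\kappa+\min\{\kappa,\gamma\}$, and to $W_{-u}$ with weight $\kappa-\min\{\kappa,\gamma\}$. In both cases the maximum in (11) equals $\max\{\kappa,\gamma\}$.

For $\kappa'\ge0$ and $j\ge n-1$ we have $\|\Pi W^*e_j\|\le e^{-\kappa'd}\|e^{\kappa'X}We^{-\kappa'X}\|$. So for $j,k\ge n-1$, the $(j,k)$ entry of the integrand in (10) has modulus at most $e^{\Lambda(\kappa)}$, where
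$$\Lambda(\kappa)=-2\kappa d+2Rt\,\frac{\sinh\max\{\kappa,\gamma\}}{\cosh\gamma}.$$
We choose $\kappa$ separately for each $u$.

- If $\gamma\le\mu/2$, then $\Lambda(\mu/2)\le-\mu d+2Rt\sinh(\mu/2)$.
- If $\gamma>\mu/2$, then $\Lambda(\mu/2)\le-\mu d+2Rt$.
- If $\gamma>\mu/2$ and $d\ge Rt$, then
$$\Lambda(\gamma)\le-2\gamma(d-Rt)\le-\mu(d-Rt)\le-\mu d+2Rt\sinh(\mu/2).$$

Integrating over $u$ and using (9) proves (2) and (3).

### 3.2 Proof of (1)

If $d\ge Rt$, then (3) implies (1). If $d<Rt$, the exponent in (1) is nonnegative. So it suffices to prove
$$\widetilde D_{nm}(t)\le64(1+R|t|).\tag{12}$$
By Lemma 6, we may work on the sites $1,\dots,N$ with all $a_n>0$, and use the variables $q,p$. Let $G(t,s)$ be the matrix $\partial q(t)/\partial p(s)$.

**Step 1: positivity.** We have $\frac d{dt}\log T_{kk}=-b_k(t)=p_k(t)/2$. By (7) and triangularity,
$$\sum_{k\ge n}\big(q_k(t)-q_k(0)\big)=\log\tau_n,\qquad \tau_n=\det\big((e^{-2tL})_{ij}\big)_{n\le i,j\le N}.$$
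Conjugation by $(-1)^X$ preserves principal minors. So, for either sign of $t$, we may replace $-2tL$ by the Jacobi matrix with diagonal entries $tp_k$ and off-diagonal entries $2|t|a_k$.

Let $\mathcal K$ be the derivation induced by this matrix on the exterior power of degree $N-n+1$. Then $\tau_n=\langle\xi,e^{\mathcal K}\xi\rangle$, where $\xi=e_n\wedge\dots\wedge e_N$. In the basis of increasing wedge products, $\mathcal K$ has nonnegative off-diagonal entries, because a move to an adjacent empty site preserves the order of the indices. Thus $e^{s\mathcal K}$ has nonnegative entries for $s\ge0$.

Moreover $\partial\mathcal K/\partial p_m=t\,\mathcal O_m$, where $\mathcal O_m$ is diagonal with entries $0$ and $1$. Therefore
$$0\le\frac1t\frac{\partial\tau_n}{\partial p_m}=\int_0^1\langle\xi,e^{s\mathcal K}\mathcal O_me^{(1-s)\mathcal K}\xi\rangle\,ds\le\tau_n .$$
The initial time is arbitrary, so for all $t,s$,
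$$\Big|\sum_{k\ge n}G_{km}(t,s)\Big|\le|t-s|.\tag{13}$$

**Step 2: time derivatives.** The linearized equation is $\ddot y=\mathcal A(t)y$, where
$$(\mathcal A(t) y)_n=c_n(y_{n+1}-y_n)-c_{n-1}(y_n-y_{n-1}).$$
Here $c_n=4a_n(t)^2\le4R^2$ and $c_0=c_N=0$. As $\mathcal A$ is symmetric, conservation of the Wronskian gives $G(t,s)=-G(s,t)^{\mathsf T}$. Comparing Cauchy data at $t=s$ gives $\partial q(t)/\partial q(s)=-\partial_sG(t,s)$.

Put $F_{nm}=\sum_{j\ge m}G_{nj}$, and let $|F|$ denote the largest modulus of an entry. By (13) and the transposition identity, $|F(t,s)|\le|t-s|$. Furthermore
$$\partial_t^2F=\mathcal A(t)F,\qquad \partial_s^2F_{nm}=c_{m-1}(s)\,(F_{n,m+1}-2F_{nm}+F_{n,m-1}).$$
So $|\varphi''|\le16R^2|\varphi|$ holds for $\varphi=F$ as a function of either variable, and for $\varphi=\partial_sF$ as a function of $t$. For such $\varphi$, Taylor's formula with step $1/(2R)$ gives
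$$|\varphi'(x)|\le8R\max_{[x,\,x+1/(2R)]}|\varphi|.$$
At $s=0$ we obtain
$$|F|\le|t|,\qquad |\partial_tF|,\ |\partial_sF|\le8R|t|+4,\qquad|\partial_t\partial_sF|\le64R(1+R|t|).$$

**Step 3: Flaschka variables.** On functions of $(a,b)$ we have $\partial_{b_m}=-2\partial_{p_m}$ and $a_m\partial_{a_m}=-2\sum_{j>m}\partial_{q_j}$. The corresponding variations $y_n$ of $q_n(t)$ are
$$-2(F_{nm}-F_{n,m+1})\qquad\text{and}\qquad2\,\partial_sF_{n,m+1}.$$
The variation of $b_n(t)$ is $-\dot y_n/2$, and that of $a_n(t)$ is $-a_n(t)(y_{n+1}-y_n)/2$. Hence
$$\widetilde D_{nm}(t)\le\max\big\{2|\partial_tF|,\ 4R|F|,\ R^{-1}|\partial_t\partial_sF|,\ 2|\partial_sF|\big\}.$$
This proves (12), and so (1).

### 3.3 Optimality

*The rate $2R\sinh(\mu/2)$.* Take $a_n\equiv R/2$ and $b_n\equiv0$, so that $\sigma(L)=[-R,R]$. Then $y_n=\partial b_n(t)/\partial b_0$ solves
$$\ddot y_n=R^2(y_{n+1}-2y_n+y_{n-1}),\qquad y(0)=e_0,\quad\dot y(0)=0.$$
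Thus $\sum_ne^{\mu'n}y_n=\cosh\big(2Rt\sinh(\mu'/2)\big)$. A bound $|y_n|\le C(1+t)e^{-\mu|n|+\alpha t}$ therefore forces $\alpha\ge2R\sinh(\mu'/2)$ for all $0<\mu'<\mu$.

*The rate $2R$ in (2).* Take $a_n\equiv0$, $b_0=-R$, $b_1=R$, and all other $b_n=0$. Then $\partial a_0(t)/\partial a_0=e^{2Rt}$.

*Linear growth.* Take a two-site lattice with $a_0=a>0$ and $b_0=-b_1=b$. With $\lambda=\sqrt{a^2+b^2}$,
$$b_0(t)=\lambda\tanh\big(2\lambda t+\operatorname{arsinh}(b/a)\big).$$
Given $t$, choose the data so that $\lambda=R$ and $\operatorname{arsinh}(b/a)=-2Rt$. At these data,
$$(\partial_{b_0}-\partial_{b_1})\,b_0(t)=1-2Rt\tanh(2Rt).$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Reflection replaces $f$ by $-f$ and $V$ by $-V$. It therefore suffices to treat the right edge of the cone. Until further notice, $E$ has positive capacity.

### 4.1 An equilibrium problem

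Fix $w>0$. Let $\nu$ be the probability measure on $E$ that minimizes
$$-\iint\log|x-y|\,d\nu(x)\,d\nu(y)-\frac2w\int f\,d\nu,$$
and let $S=\operatorname{supp}\nu$. We use three standard facts [ST, Sections I.1, I.3 and III.1].

**(P1)** The set $S$ has positive capacity. There is a constant $F_w$ such that
$$H(z)=\int\log|z-s|\,d\nu(s)+\frac{\operatorname{Re}f(z)}w+F_w$$
satisfies $H\ge0$ everywhere on $S$ and $H\le0$ q.e. on $E$.

**(P2)** Every monic polynomial $p$ of degree $k$ satisfies $\max_S|p|e^{kf/w}\ge e^{-kF_w}$.

**(P3)** Let $K=E$ or $K=S$; both sets have the minimizer $\nu$. Let $x_1,\dots,x_N\in K$ be weighted Fekete points, that is, maximizers of
$$\prod_{i<j}|x_i-x_j|\,e^{(f(x_i)+f(x_j))/w}.$$
Put $p_N(z)=\prod_i(z-x_i)$. Then
$$\max_K|p_Ne^{Nf/w}|^{1/N}\to e^{-F_w},\qquad |p_N(z)e^{Nf(z)/w}|^{1/N}\to e^{H(z)-F_w},$$
and the second limit is locally uniform on $\mathbb C\setminus K$.

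The next lemma allows us to avoid any regularity assumption on $E$.

**Lemma 7.** Let $K\subset\mathbb R$ be compact, with $S\subset K$ and $H\ge0$ on $K$. For $0<\operatorname{dist}(z,K)\le1$,
$$H(z)\ge-C\operatorname{dist}(z,K),\qquad H(z)\ge-C\operatorname{dist}(z,K)^{1/2}\,g_K(z).$$

*Proof.* Let $I$ be the convex hull of $K$. Define $\rho=0$ on $K$, $\rho(x)=(x-\alpha)(\beta-x)$ in each bounded gap $(\alpha,\beta)$ of $K$, and $\rho(x)=\operatorname{dist}(x,K)$ outside $I$. For $z=x+iy$ we have $\rho(x)+y^2\le C\operatorname{dist}(z,K)$. So it suffices to show
$$H(z)\ge-C\big(\rho(x)+y^2\big),\qquad g_K(z)\ge c\big(\rho(x)+y^2\big)^{1/2}.$$

The potential $\int\log|z-s|\,d\nu(s)$ increases with $|y|$. On the real line it is concave on each closed bounded gap, and outside $I$ it increases with the distance from $I$. Also $\operatorname{Re}f(z)=f(x)+O(y^2)$, and $f',f''$ are locally bounded. Together with $H\ge0$ on $K$, these facts give the first inequality.

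For the second, $g_K(z)\ge g_I(z)\ge c|y|$. If $x\notin K$, then also $g_K(z)\ge g_K(x)$, since $g_K$ is, up to a constant, the potential of a measure on $\mathbb R$. Outside $I$ we have $g_K(x)\ge g_I(x)\ge c\sqrt{\rho(x)}$.

Finally, let $x$ lie in a gap with midpoint $x_*$ and half-length $l$. Then $K\subset K'=\{s\in\mathbb R: l\le|s-x_*|\le|I|\}$, and
$$g_K(x)\ge g_{K'}(x)=\tfrac12\,g_{[l^2,|I|^2]}\big((x-x_*)^2\big)=\operatorname{arsinh}\sqrt{\frac{\rho(x)}{|I|^2-l^2}}\ge c\sqrt{\rho(x)}.\qquad∎$$

We also use the following consequence of the mean value property.

**(M)** If $\varphi$ is harmonic near a real point $\lambda$, there are nonreal $z$ arbitrarily close to $\lambda$ with $\varphi(z)\le\varphi(\lambda)$.

Apply (M) to $\operatorname{Re}f$ at a minimum point of $f$ on $E$. Since $u_E\ge\min_Ef$, this gives $v_+\ge0$.

**Lemma 8.** If $w>v_+$, then $H(z)>0$ for all $z\notin E$ sufficiently close to $E$. If $0<w<v_+$, then $H(\lambda)<0$ for some $\lambda\in E\setminus S$.

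*Proof.* The function $H$ is upper semicontinuous, and harmonic off $S$. By Lemma 7 with $K=S$, it is locally bounded, and it is continuous at every point of $S$ where it vanishes. By (P1), $H$ is therefore continuous and nonpositive at quasi-every point of $E$.

Let $m_0=\inf_EH\le0$. On $\mathbb C\setminus E$ consider
$$g_E\,(1-V/w)-H=g_E-u_E/w-\int\log|z-s|\,d\nu(s)-F_w .$$
This function is bounded and harmonic, also at $\infty$. Its boundary values are $-H$ q.e. on $E$. The extended maximum principle gives
$$H\le g_E\,(1-V/w)\le H-m_0.\tag{14}$$

Suppose that $m_0=0$. Then $H=g_E(1-V/w)$. Lemma 7 with $K=E$ gives $V\le w+C\operatorname{dist}(z,E)^{1/2}$, so $v_+\le w$.

Suppose that $m_0<0$. By Lemma 7 with $K=S$, the infimum is attained at some $\lambda\in E\setminus S$. By (M), there are nonreal $z\to\lambda$ with $H(z)\le m_0$. At these points (14) gives $V(z)\ge w$, so $v_+\ge w$.

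Thus $w<v_+$ forces $m_0<0$, which is the second assertion. Likewise $w>v_+$ forces $m_0=0$, and then $H=g_E(1-V/w)>0$ near $E$. ∎

### 4.2 Proof of (a)

Let $w>v_+$. By Lemma 8 there is a contour $\Gamma$ around $E$ with $\min_\Gamma H>0$. Apply (P3) with $K=E$, once for $f$ and once for the zero polynomial, for which $H=g_E$. For some large $N$ we obtain polynomials $p,q$ of degree $N$ and a number $\vartheta<1$ such that
$$\Theta(p,Nf/w)\le\vartheta,\qquad\Theta(q,0)\le\vartheta.\tag{15}$$

If instead $E$ has capacity zero, (15) can be achieved for every $w>0$. Indeed, for every $\varepsilon>0$ there is a monic polynomial $p=q$, of some degree $N$ and with zeros in $E$, such that $\max_E|p|\le\varepsilon^N$. Take $\Gamma$ to be a fixed circle around $E$ at distance at least $1$ from it, and then take $\varepsilon$ small.

Now let $n-m\ge wt-1$. The extra $-1$ accommodates the index shift in the reflection. Put $d=n-m-2$.

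If $d<0$, then $t\le2/w$ and $|n-m|\le1$. In this case (8) and Lemma 5 with $\omega=1$ give a uniform bound.

If $d\ge0$, put
$$k=\lfloor\min\{wt,d\}/N\rfloor,\qquad \omega=p^k\,q^{\lfloor d/N\rfloor-k}.$$
Then $\deg\omega\le d$ and $0\le t-kN/w\le(N+3)/w$. By submultiplicativity,
$$\Theta(\omega,tf)\le\vartheta^{\lfloor d/N\rfloor}\,\Theta\big(1,(t-kN/w)f\big)\le C\vartheta^{\lfloor d/N\rfloor}.$$
Lemma 5 and (9) give $D_{nm}(t)\le C\vartheta^{2d/N}$. The constants depend only on $E$, $f$ and $w$. This proves (a).

### 4.3 Proof of (b)

Let $0<w<v_+$. By Lemma 8 there is $\lambda\in E\setminus S$ with $H(\lambda)=-3\varepsilon<0$. We construct a lattice on the sites $0,\dots,N$ in which the eigenvector for $\lambda$ moves from site $0$ to site $N$ in time $t=(N-1)/w$.

**The data.** Take $x_1,\dots,x_N$ and $p_N$ from (P3) with $K=S$. Put $x_0=\lambda$ and
$$\chi(z)=(z-\lambda)p_N(z),\qquad M=|\chi'(\lambda)|e^{tf(\lambda)},\qquad\eta_i=\frac{M}{|\chi'(x_i)|e^{tf(x_i)}},\qquad\Sigma=\sum_{i=0}^N\eta_i .$$
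Thus $\eta_0=1$.

For $i\ge1$, the Fekete property says that $x_i$ maximizes $|p_N(x)/(x-x_i)|\,e^{tf(x)}$ on $S$. By (P2),
$$|p_N'(x_i)|e^{tf(x_i)}\ge e^{-(N-1)F_w}.$$
By (P3), $M=e^{N(-3\varepsilon-F_w+o(1))}$. Also $|x_i-\lambda|\ge\operatorname{dist}(\lambda,S)>0$. So for large $N$,
$$\eta_i\le e^{-2\varepsilon N}\quad(1\le i\le N),\qquad\Sigma=1+O(Ne^{-2\varepsilon N}).\tag{16}$$

By the inverse spectral theorem for finite Jacobi matrices, there is a Jacobi matrix $L$ on $\{0,\dots,N\}$ with eigenvalues $x_i$ whose normalized eigenvectors satisfy $\phi_i(0)^2=\eta_i/\Sigma$. Extend it to $\mathbb Z$ by $a_n=0$ and $b_n=\lambda$. The spectrum lies in $E$, and the finite block evolves by itself.

**The solution at site $N$.** Within the block, $T^{-1}e_N$ is a multiple of $e_N$. So $U^*e_N$ is a multiple of $e^{-tf(L)}e_N$, and
$$b_N(t)=\frac{\langle e_N,Le^{-2tf(L)}e_N\rangle}{\mathcal Z},\qquad\mathcal Z=\langle e_N,e^{-2tf(L)}e_N\rangle.\tag{17}$$
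Let $A=a_0\cdots a_{N-1}$. By Cramer's rule, $\langle e_N,(z-L)^{-1}e_0\rangle=A/\chi(z)$. Taking residues gives $\phi_i(0)\phi_i(N)=A/\chi'(x_i)$. Hence
$$\phi_i(N)^2e^{-2tf(x_i)}=A^2M^{-2}\,\Sigma\,\eta_i .$$
Consequently $\mathcal Z=A^2M^{-2}\Sigma^2$ and, by (16),
$$b_N(t)=\Sigma^{-1}\sum_i\eta_ix_i=\lambda+O(Ne^{-2\varepsilon N}).$$

**The response.** The resolvent identity gives
$$\partial_{b_0}\langle e_N,(z-L)^{-1}e_N\rangle=A^2/\chi(z)^2 .$$
Formula (17) holds for all data on the block, so we may differentiate it. By Cauchy's formula,
$$\frac{\partial b_N(t)}{\partial b_0}=\frac{1}{\Sigma^2}\,\frac1{2\pi i}\oint\frac{(z-b_N(t))\,\psi(z)}{(z-\lambda)^2}\,dz,\qquad\psi(z)=\frac{M^2e^{-2tf(z)}}{p_N(z)^2},$$
where the contour surrounds $S\cup\{\lambda\}$.

We have $\psi(\lambda)=1$ and $\psi'(\lambda)=O(N)$. So the residue at $\lambda$ is
$$1+(\lambda-b_N(t))\psi'(\lambda)\longrightarrow1.$$
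By Lemma 7 there is a fixed contour around $S$, with $\lambda$ outside it, on which $H\ge-\varepsilon$. On this contour, (P3) gives
$$|\psi(z)|=e^{2N(H(\lambda)-H(z)+o(1))}\le e^{-3\varepsilon N}$$
for large $N$. Its contribution tends to zero. Since $\Sigma\to1$, this proves (b).

Finally, $v_+$ is finite. For an interval this follows from (5). For general $E$, part (b) for $E$ and part (a) for an interval $I\supset E$ give $v_+(E)\le v_+(I)$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

### 5.1 Proof of Theorem 3

The idea is to write the flow, up to a bounded remainder, as a composition of finitely many totally positive discrete flows and their inverses.

After an affine change of $L$ and $f$, assume $I=[-1,1]$. By Lemma 6, it suffices to consider finite matrices with $a_n>0$ and $\|L\|\le1$.

**Step 1: a group of maps.** Let $h$ be holomorphic near the disc $|z|\le2$ and real on the real axis. Let $\|h\|$ be its maximum modulus on that disc. Cholesky factorization determines a unique lower triangular $T$ with positive diagonal and $T^*T=e^{-2h(L)}$. Put $\Psi_h(L)=TLT^{-1}$.

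This matrix is symmetric, because $Te^{h(L)}$ is orthogonal. It vanishes above the first superdiagonal, so it is again a Jacobi matrix. By (7), $\Psi_{tf}$ is the time-$t$ map of our flow.

Let $T_1$ be the factor for $h_1$ at $\Psi_h(L)$. Then
$$(T_1T)^*(T_1T)=T^*T\,e^{-2h_1(L)}=e^{-2(h+h_1)(L)} .$$
Thus $\Psi_{h_1}\Psi_h=\Psi_{h+h_1}$. Replacing $T$ by $(T^*)^{-1}$ shows that reflection conjugates $\Psi_h$ to $\Psi_{-h}$.

Let $\mathcal N(h)$ be the supremum, over all sizes and all such $L$, of the $\ell^\infty\to\ell^\infty$ norm of the Jacobian of $\Psi_h$ in the coordinates $(\log a_n,b_n)$. We have shown that
$$\mathcal N(h+h_1)\le\mathcal N(h)\,\mathcal N(h_1),\qquad\mathcal N(-h)=\mathcal N(h).\tag{18}$$
Apply (8) and Lemma 5 with $E=[-1,1]$, $\Gamma=\{|z|=2\}$ and $\omega(z)=z^{\max\{|n-m|-2,\,0\}}$. The $(n,m)$ entries of this Jacobian are then bounded by
$$Ce^{4\|h\|}\,4^{-|n-m|}.\tag{19}$$
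In particular $\mathcal N(h)\le Ce^{4\|h\|}$.

**Step 2: totally positive flows.** We claim that for $0<\varepsilon\le\frac14$ and $k\in\mathbb Z$,
$$\mathcal N\big(-\tfrac k2\log(1+\varepsilon z)\big)\le C(1+k^2)/\varepsilon.\tag{20}$$
By (18), we may take $k\ge1$. Let $B=1+\varepsilon L$, so that $T^*T=B^k$. Let $\partial$ denote differentiation in one coordinate, $b_m$ or $\log a_m$.

A minor of a tridiagonal matrix either vanishes identically or factors into principal minors on disjoint index sets and off-diagonal entries from distinct rows [GK, Ch. II]. For $B$, all these factors are positive.

A principal submatrix $B_J$ satisfies $\|B_J^{-1}\|\le\frac43$, and $\partial B$ has trace norm at most $\frac12$. So $|\partial\log\det B_J|\le1$. At most one principal factor and at most two off-diagonal factors depend on the chosen coordinate. Hence every nonzero minor of $B$ has logarithmic derivative at most $3$ in modulus.

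By the Cauchy–Binet formula, $\tau_n=\det\big((B^k)_{ij}\big)_{i,j\ge n}$ is a sum of positive products of $k$ such minors. Therefore $|\partial\log\tau_n|\le3k$. Since $T_{nn}^2=\tau_n/\tau_{n+1}$, both $\partial\log T_{nn}$ and $\partial\log a_n'$ are $O(k)$.

To treat $b_n'$, factor $1+\varepsilon L'=T_1^*T_1$ with $T_1$ lower bidiagonal and with positive diagonal. By Step 1, $T_1T$ is the factor of $B^{k+1}$. So $\partial\log(T_1)_{nn}=O(k)$ as well. The identity
$$1+\varepsilon b_n'=(T_1)_{nn}^2+\Big(\frac{\varepsilon a_n'}{(T_1)_{n+1,n+1}}\Big)^2$$
now gives $\partial b_n'=O(k/\varepsilon)$. At the last site the second term is absent.

Thus all entries of the Jacobian are $O(k/\varepsilon)$. They also satisfy (19) with $\|h\|\le k$. Summing the smaller of the two bounds over $m$ proves (20).

**Step 3: approximation.** Constants act trivially, so assume $f(0)=0$. Put $s=4r+|t|$ and $\varepsilon_j=j/s\le\frac14$ for $1\le j\le r$.

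The matrix $(j^i)_{1\le i,j\le r}$ is invertible. So there are real numbers $c_j=O(s^r)$ such that $\sum_jc_j\log(1+\varepsilon_jz)$ agrees with $f$ through order $z^r$. On $|z|\le2$, the Taylor remainder of each logarithm is $O(s^{-r-1})$. The two functions therefore differ by $O(1/s)$.

Let $k_j$ be an integer nearest to $-2tc_j$. Then $k_j=O(s^{r+1})$ and
$$tf=-\sum_{j=1}^r\frac{k_j}2\log(1+\varepsilon_jz)+h_0,\qquad\|h_0\|=O(1).$$
By (18), (19) and (20), $\mathcal N(tf)\le Cs^{r(2r+3)}$. Since $|a_n(t)|\le1$, this bounds $\widetilde D_{nm}(t)$. ∎

### 5.2 Proof of Corollary 4

Time reversal replaces $f$ by $-f$ and leaves $v_*$ unchanged, so let $t\ge0$. Given $v>v_*$, choose $w$ with $v_*<w<v$.

If $|n-m|\ge wt$, then (4) follows from Theorem 2(a). If $|n-m|<wt$, Theorem 3 gives
$$\widetilde D_{nm}(t)\le Ce^{\mu(v-w)t}\le Ce^{-\mu(|n-m|-vt)}.$$
If $0\le v<v_*$, then Theorem 2(b) with $v<w<v_*$ contradicts (4).

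A Toda soliton of speed $c=\sinh\kappa/\kappa$ has spectrum $[-1,1]$ together with one of the points $\pm\cosh\kappa$ [IST, Section 2.4]. By (6), $v_*=c$. So (4) holds for every $v>c$.

Suppose that (4) held for this soliton with some $0\le v<c$. The time derivative of the solution solves the linearized equation. Its initial values $\dot a_m/a_m$ and $\dot b_m$ are $O(e^{-2\kappa|m|})$. Hence
$$|\dot b_n(t)|\le C\sum_m\widetilde D_{nm}(t)\,e^{-2\kappa|m|}.$$
Let $|n|=ct+O(1)$. Use (4) for $|m|\le(c-v)t/2$, and (12) for the remaining $m$. The right side then tends to zero as $t\to\infty$. This is impossible, because the soliton is a nonconstant travelling wave located at $|n|=ct+O(1)$. ∎

## References

- [Ag] A. Aggarwal, *Asymptotic scattering relation for the Toda lattice*, arXiv:2503.08018.
- [CT] J. M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).
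- [DM] P. Deift and K. T-R McLaughlin, *A continuum limit of the Toda lattice*, Mem. Amer. Math. Soc. 131 (1998).
- [DMS] S. Demko, W. F. Moss and P. W. Smith, *Decay rates for inverses of band matrices*, Math. Comp. 43 (1984).
- [GK] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.
- [IST] U. Islambekov, R. Sims and G. Teschl, *Lieb–Robinson bounds for the Toda lattice*, J. Stat. Phys. 148 (2012), 440–479; arXiv:1204.5278.
- [KT] H. Krüger and G. Teschl, *Stability of the periodic Toda lattice in the soliton region*, Int. Math. Res. Not. (2009).
- [KXZ] S. Kotani, J. Xu and S. Zhang, *Toda flow with unbounded initial data*, arXiv:2604.05434.
- [Mo] J. Moser, *Finitely many mass points on the line under the influence of an exponential potential – an integrable system*, Lecture Notes in Physics 38, Springer, 1975.
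- [ST] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
- [Sy] W. W. Symes, *The QR algorithm and scattering for the finite nonperiodic Toda lattice*, Physica D 4 (1982).
- [Te] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, Amer. Math. Soc., 2000.
- [Zh] S. Zhang, *Global well-posedness of the Toda lattice on an exact spectral phase space*, arXiv:2607.11491.
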